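\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{question}{\bf Question}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\D{{\mathcal D}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\Mbar{\overline{\mathcal M}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}

\title{Computing all dynamical degrees of Hurwitz correspondences on moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A postcritically finite branched covering $\phi$ of the sphere with $N+3$ marked points determines a Hurwitz correspondence on $\Mbar_{0,N+3}$. Such correspondences are known to act functorially on cohomology, so their dynamical degrees are eigenvalues. We find matrices having these eigenvalues, for every $\phi$ and in every dimension. The $e$th dynamical degree is the spectral radius, on a subspace independent of $\phi$, of the operator that pulls back simple closed curves with weights $\deg^{-e}$, summed over the twists of $\phi$. For the rational maps $f_\rho$ of Koch and Roeder, we obtain all of the dynamical degrees, a closed formula for the first one, and optimal upper and lower bounds for each of them.
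\end{abstract}

\maketitle

\section{Introduction}\label{SEC:INTRO}

Let $X$ be a complex projective manifold of dimension $N$. The complexity of a dominant rational map $f:X\dashrightarrow X$ is measured by its {\em dynamical degrees}
\[
\lambda_k(f):=\lim_{j\to\infty}\|(f^j)^*:H^{k,k}(X;\C)\to H^{k,k}(X;\C)\|^{1/j},\qquad 0\le k\le N.
\]
They are birational invariants, and $k\mapsto\log\lambda_k(f)$ is concave \cite{DS,GUEDJ}. For a multivalued map $\H$ one similarly defines $\Theta_e(\H)$ as the growth rate of $(\H^j)_*$ on $H_{2e}(X;\R)$. On the spaces considered here, all cohomology is algebraic and $\lambda_k(f)=\Theta_{N-k}(f^{-1})$.

To compute these numbers, one usually has to show that the action on cohomology is compatible with iteration, and then to find that action. Koch and Roeder \cite{KR} took the first step for a semi-group of rational maps of $\Mbar_{0,N+3}$. They took the second for $k=1$, and for $k=2$ when $N=3$. The first step was later extended to all Hurwitz correspondences by Koch, Ramadas and Speyer \cite{R1}. The purpose of this article is to take the second step in the same generality.

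Fix a set $P\subset S^2$ of $n=N+3\geq4$ points. Let $\M_P$ be the moduli space of genus $0$ curves marked by $P$, and let $X^N=\Mbar_P$ be its Deligne-Mumford compactification. By a {\em Thurston map} we mean an orientation-preserving branched covering $\phi:S^2\to S^2$ such that $P$ contains $\phi(P)$ and the critical values of $\phi$. Its {\em twists} are the maps $h\circ\phi$, where $h$ is an orientation-preserving homeomorphism fixing $P$ pointwise. Up to precomposition with such homeomorphisms there are finitely many twists, say $\phi_1,\dots,\phi_m$. Thurston's pullback map descends to an $m$-valued map $\H_\phi$ of $\M_P$, called the {\em Hurwitz correspondence} of $\phi$; see \cite{KOCH} and Section \ref{SEC:MAPS}. Thus $\Theta_0(\H_\phi)=m$.

Let $R_P$ be the real vector space with basis the monomials $t^I=\prod_{i\in I}t_i$, where $I\subseteq P$. Given $I$, choose a closed disc $\Omega\subset S^2$ with $\Omega\cap P=I$ and $\partial\Omega\cap P=\emptyset$. Each component $\gamma$ of $\phi_j^{-1}(\partial\Omega)$ is a simple closed curve, which $\phi_j^{-1}(\Omega)$ borders on one side. Let $I(\gamma)$ be the set of all points of $P$ in the component of $S^2\setminus\gamma$ on that side. Define $\tau^\phi_e:R_P\to R_P$ by
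\begin{equation}\label{EQN:TAU}
\tau_e^\phi(t^I):=\sum_{j=1}^m\ \sum_{\gamma\subseteq\phi_j^{-1}(\partial\Omega)}\frac{t^{I(\gamma)}}{\deg(\phi_j:\gamma\to\partial\Omega)^{e}}.
\end{equation}
Trivial and peripheral curves are included in the sum. Any two choices of $\Omega$ differ by a homeomorphism fixing $P$, which permutes the twists, so the choice is immaterial. Finally, let $V_e\subset R_P$ be the subspace with basis
\[
\prod_{i\in S}(1+t_i)\prod_{i\in P\setminus S}(1-t_i),\qquad |S|\le N-e,\quad |S|\equiv N-e \pmod 2.
\]
Our first main result is:

\begin{theorem}\label{THM:MAIN}
For each $1\le e\le N$ there is a linear surjection $\Phi:H_{2e}(X^N;\R)\to V_e$ such that, for every Thurston map $\phi$, the operator $\tau_e^\phi$ preserves $V_e$ and
\[
\Phi\circ(\H_\phi)_*=\tau^\phi_e\circ\Phi.
\]
The dynamical degree $\Theta_e(\H_\phi)$ is the spectral radius of $\tau_e^\phi:V_e\to V_e$. More generally, the $e$th dynamical degree of any composition of Hurwitz correspondences is the spectral radius on $V_e$ of the corresponding product of the operators $\tau_e^\phi$.
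\end{theorem}

No assumption is made on the degree of $\phi$, its critical portrait, or its obstructions. The matrix \eqref{EQN:TAU} is read off from the monodromy of the twists, with no intersection theory.

Now fix $d\geq2$ and distinct points $a,b\in P$. Place $a$ at $0$ and $b$ at $\infty$, and let $s:X^N\dashrightarrow X^N$ raise the remaining marked points to the $d$th power. A permutation $\rho\in S_P$ gives an automorphism $g_\rho$ of $X^N$, and we set $f_\rho:=g_\rho\circ s$. The maps of \cite{KR} are those with $d=2$. We have $\lambda_0(f_\rho)=1$ and $\lambda_N(f_\rho)=d^N$.

We identify functions on the cube $\{\pm1\}^P$ with multilinear polynomials in variables $x_i$, $i\in P$. Let $W_k$ be the span of the monomials $x^S$ with $|S|\le k$ and $|S|\equiv k\pmod2$. Set $\rho^*x_i:=x_{\rho^{-1}(i)}$. For a multilinear polynomial $G$ and $x\in\{\pm1\}^P$, set
\begin{equation}\label{EQN:T}
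(TG)(x):=\begin{cases} d^k\,G(x)&\text{if }x_a\neq x_b,\\
G\big(x_a,x_b,(dx_i+(d-1)x_a)_{i\ne a,b}\big)&\text{if }x_a=x_b.\end{cases}
\end{equation}

\begin{corollary}\label{COR:KR}
Let $1\le k\le N-1$. Then $T$ preserves $W_k$, and $\lambda_k(f_{\rho_1}\circ\cdots\circ f_{\rho_\ell})$ is the spectral radius of $(T\rho_\ell^*)\cdots(T\rho_1^*):W_k\to W_k$.
\end{corollary}

Our second main result gives the extreme values of $\lambda_k(f_\rho)$. Let $\Lambda_k(d)$ be the spectral radius of the operator
\begin{equation}\label{EQN:L}
Lg(\xi):=\tfrac{(1+\xi)^2}{4}\,g(d\xi+d-1)+\tfrac{(1-\xi)^2}{4}\,g(d\xi-d+1)+d^k\,\tfrac{1-\xi^2}{2}\,g(\xi)
\end{equation}
on the span of $\xi^k,\xi^{k-2},\dots$, which has dimension $\lfloor k/2\rfloor+1$. (The terms in $\xi^{k+2}$ cancel.) For instance, $\Lambda_1(d)=2d-1$ and $\Lambda_2(2)=(11+\sqrt{33})/2$. Let $r(\rho)$ be the least $j\geq1$ for which $\rho^j\{a,b\}$ meets $\{a,b\}$.

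\begin{theorem}\label{THM:BOUNDS}
For all $1\le k\le N-1$ and all $\rho\in S_P$,
\[
d^k\le\lambda_k(f_\rho)<\Lambda_k(d).
\]
Both bounds are optimal:
\begin{enumerate}
\item $\lambda_k(f_\rho)=d^k$ if and only if $\rho$ fixes $a$ or $b$, or the cycles of $a$ and $b$ together contain at most four points;
\item $\lambda_k(f_\rho)\geq\Lambda_k(d)-C/r(\rho)$, where $C$ depends only on $k$ and $d$.
\end{enumerate}
Moreover, $d^{k\ell}\le\lambda_k(f)\le\Lambda_k(d)^\ell$ whenever $f$ is a composition of $\ell$ maps $f_\rho$.
\end{theorem}

Since $r(\rho)$ can be arbitrarily large, $\Lambda_k(d)$ is the supremum of $\lambda_k(f_\rho)$ over all $N$ and $\rho$. We also give a closed formula for $\lambda_1(f_\rho)$ (Proposition \ref{PROP:FIRST}), and answer Question 1 of \cite{KR} in the negative (Proposition \ref{PROP:DIAG}).

\begin{remark}
The space $W_k$ is an irreducible representation of the semi-group generated by the maps $f_\rho$ (Proposition \ref{PROP:IRRED}). So the matrices in Theorem \ref{THM:MAIN} have no further common block decomposition. We do not describe the action on $\ker\Phi$, which has no effect on the dynamical degrees.
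\end{remark}

\noindent{\bf In the literature.}
The closest earlier work is that of Ramadas. She proved in \cite{R1} that $\Theta_e$ is the spectral radius of the action on a certain quotient of $H_{2e}(X^N;\R)$. In \cite{R4} she found the dimension of this quotient and identified its dual with the span of the pullbacks of $\kappa_e$ under forgetful maps. Our $V_e$ is a model for her quotient, so the reduction in size is due to her. What is new in Theorem \ref{THM:MAIN} is the formula for the action. She also proved that $\Theta_e$ is non-increasing in $e$ \cite{R2}, stabilized the single-valued maps on Hassett spaces \cite{R3}, and related Thurston's linear transformations to the tropical Hurwitz correspondence \cite{R5}.

The space $W_k$ is a graded piece of the $\mathrm{PGL}_2$-equivariant Chow ring of $(\P^1)^n$, and Lemma \ref{LEM:SPAN} below is contained in the description of that ring by Spink and Tseng \cite{ST}. The classes we use to define $\Phi$ have the shape of the terms in Mumford's formula for the Chern character of the Hodge bundle \cite{MUMFORD}. The way such terms rescale on spaces of admissible covers is familiar from computations of Hodge classes; see, for example, \cite{LMN}.

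\vspace{0.05in}
\noindent{\bf Motivation.}
For $e=1$, the weights in \eqref{EQN:TAU} are the ones in Thurston's characterization of rational maps \cite{DH}. Other exponents were used by Ha\"issinsky and Pilgrim \cite{HP} to bound conformal dimension. Koch and Roeder suggested that the dynamical invariants of their maps should correspond to quantities attached to Thurston's pullback map. Theorem \ref{THM:MAIN} gives such a correspondence. It also shows that single curves, rather than multicurves, suffice in every dimension.

\vspace{0.05in}
\noindent{\bf Outline.}
Section \ref{SEC:ACTION} gives a criterion for a quotient of homology to carry a dynamical degree. We construct $\Phi$ in Section \ref{SEC:MODULI} and recall Hurwitz correspondences in Section \ref{SEC:MAPS}. Theorem \ref{THM:MAIN} is proved in Section \ref{SEC:PROOF}. The maps $f_\rho$ are studied in Section \ref{SEC:DEGREES}, and Section \ref{SEC:DATA} contains examples.

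\section{Action on cohomology}\label{SEC:ACTION}

All homology and cohomology has real coefficients, and $\rad$ denotes spectral radius. Let $X$ be a projective manifold of dimension $N$, and let $U\subseteq X$ be a dense Zariski open set. A {\em finite correspondence} of $(X,U)$ is a disjoint union $\Gamma$ of normal projective varieties of dimension $N$, with morphisms $\pi_1,\pi_2:\Gamma\to X$, such that $\pi_1$ is finite, $\pi_1$ is \'etale over $U$, and $\pi_2(\pi_1^{-1}U)\subseteq U$. The image of $\Gamma$ in $X\times X$ is a cycle, and it acts on homology by
\[
\langle\Gamma_*\beta,\alpha\rangle=\int_\Gamma\pi_1^*\beta\cdot\pi_2^*\alpha,
\]
where on the right $\beta$ is identified with its Poincar\'e dual. The composition $\Gamma'\circ\Gamma$ is the normalization of the closure, in $\Gamma\times_X\Gamma'$, of the part lying over $U$. It is again a finite correspondence.

The following lemma is the finiteness criterion used in \cite{KR,R1}.

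\begin{lemma}\label{LEM:FUNCTORIAL}
We have $(\Gamma'\circ\Gamma)_*=\Gamma'_*\circ\Gamma_*$.
\end{lemma}

\begin{proof}
The right side is the action of the intersection product of $\Gamma\times\Gamma'$ with the diagonal of $X$, which is supported on $\Gamma\times_X\Gamma'$; see \cite[\S16.1]{FULTON}. Every component of this fiber product has dimension at least $N$, because $X$ is smooth, and is finite over $\Gamma$. So it has dimension $N$ and meets the part over $U$. That part is \'etale over $U$, so all of the multiplicities are one.
\end{proof}

\begin{proposition}\label{PROP:QUOTIENT}
Suppose that $H^*(X)$ is generated by divisor classes. Let $\eta=\omega+E$ be a nef class, where $\omega$ is ample and $E$ is an effective $\mathbb Q$-divisor supported in $X\setminus U$. Let $\Phi:H_{2e}(X)\to V$ be a linear surjection through which $\langle\,\cdot\,,\eta^e\rangle$ factors. If $\Phi\circ\Gamma_*=\tau\circ\Phi$ for some $\tau:V\to V$, then $\Theta_e(\Gamma)=\rad(\tau)$.
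\end{proposition}

\begin{proof}
By Lemma \ref{LEM:FUNCTORIAL}, $\Theta_e(\Gamma)=\rad(\Gamma_*)\geq\rad(\tau)$. For the other inequality, let $\pi_1,\pi_2$ be the projections of the iterate $\Gamma^j$. The cohomology of $X$ has a basis of products of ample classes $\omega'$, and $c\,\omega-\omega'$ is ample for large $c$. Intersection numbers of nef classes are non-negative, so
\[
\|\Gamma_*^j\|\le C\int_{\Gamma^j}\pi_1^*\omega^{N-e}\cdot\pi_2^*\omega^e
\]
with $C$ independent of $j$. No component of $\Gamma^j$ is mapped by $\pi_2$ into $X\setminus U$, so $\pi_2^*E$ is effective. Hence the integral does not decrease when the factors $\pi_2^*\omega$ are replaced, one at a time, by $\pi_2^*\eta$. The result is $\langle\Gamma_*^j\beta,\eta^e\rangle$, where $\beta$ is dual to $\omega^{N-e}$. This is a fixed linear functional of $\tau^j\Phi(\beta)$.
\end{proof}

\section{Moduli space}\label{SEC:MODULI}

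Let $A$ be a finite set with $|A|\geq4$, and fix $e\geq1$.

\subsection{Strata and tautological classes}
The boundary strata of $\Mbar_A$ correspond to stable trees with legs $A$. A stratum is the product of the spaces $\Mbar_{0,v}$ attached to the vertices $v$, and its dimension is $\sum_v(\mathrm{valence}(v)-3)$. For $2\le|I|\le|A|-2$, let
\[
\iota_I:\D^I=\Mbar_{I\cup\{\bullet\}}\times\Mbar_{(A\setminus I)\cup\{\star\}}\hookrightarrow\Mbar_A
\]
be the boundary divisor separating $I$ from $A\setminus I$. Its normal bundle has class $-\psi_\bullet-\psi_\star$. By Keel's theorem \cite{KEEL}, the boundary divisors generate the cohomology ring and the strata span the homology.

We use the classes $\kappa_e$ of \cite{AC}, obtained by pushing forward $c_1(\omega_{\log})^{e+1}$ from the universal curve. The restriction of $\kappa_e$ to a stratum is the sum of the classes $\kappa_e$ of its factors. On $\Mbar_{0,e+3}$, both $\kappa_e$ and $\psi_i^e$ have degree $1$.

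By Kapranov's theorem \cite{KAPRANOV}, $\psi_i$ is the pullback of the hyperplane class under a morphism $\Mbar_P\to\P^N$ that is a sequence of blow ups with centers in the boundary. Subtracting suitable small multiples of the exceptional divisors makes it ample. Therefore $\eta=\psi_i$ has the form required in Proposition \ref{PROP:QUOTIENT}, with $U=\M_P$.

\subsection{The map $\Phi$}
For $I\subseteq A$, define $\theta^I\in H^{2e}(\Mbar_A)$ by
\[
\theta^\emptyset:=\kappa_e,\qquad \theta^{\{i\}}:=-\psi_i^e,\qquad
\theta^I:=(\iota_I)_*\sum_{u+v=e-1}(-\psi_\bullet)^u\psi_\star^v\quad(2\le|I|\le|A|-2).
\]
The last formula satisfies
\begin{equation}\label{EQN:SYM}
\theta^{A\setminus I}=(-1)^{e-1}\theta^I,
\end{equation}
and we use \eqref{EQN:SYM} to define $\theta^I$ when $|I|\geq|A|-1$. Set
\[
\Phi_A:H_{2e}(\Mbar_A)\to R_A,\qquad\Phi_A(\beta):=\sum_{I\subseteq A}\langle\beta,\theta^I\rangle\,t^I,
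\]
and $\Phi:=\Phi_P$. For a partition $\Pi$ of $A$ into nonempty blocks, put
\[
F_\Pi:=\prod_{B\in\Pi}(1-t^B).
\]

\begin{lemma}\label{LEM:STRATA}
Let $Z\subseteq\Mbar_A$ be a stratum of dimension $e$. If its tree has exactly one vertex of valence at least four, then $\Phi_A[Z]=F_\Pi$, where $\Pi$ is the partition of $A$ given by the $e+3$ branches at that vertex. Otherwise $\Phi_A[Z]=0$.
\end{lemma}

\begin{proof}
Let $2\le|I|\le|A|-2$. There are three possibilities.
\begin{itemize}
\item[(i)] $\D^I\cap Z=\emptyset$. Then $\theta^I|_Z=0$.
\item[(ii)] $Z\subseteq\D^I$. Then $\theta^I|_Z=(-\psi_\bullet-\psi_\star)\sum(-\psi_\bullet)^u\psi_\star^v=(-\psi_\bullet)^e-\psi_\star^e$.
\item[(iii)] $\D^I$ meets $Z$ transversally. Then $I$ is a union of branches at a unique vertex $v$, with at least two branches on each side, and $\theta^I|_Z$ is the corresponding class $\theta$ of the factor $\Mbar_{0,v}$.
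\end{itemize}
In each case $\theta^I|_Z$ is a sum of classes pulled back from single factors of $Z$. The same is true of $\kappa_e$ and $\psi_i^e$. If two factors have positive dimension, then every factor has dimension less than $e$, and all of these classes vanish.

Suppose that just one factor has positive dimension. Then $\langle[Z],\theta^I\rangle=0$ unless $I$ is a union of blocks of $\Pi$, say of $r$ blocks. For $r=0$ the value is $1$. For $r=1$ it is $-1$, by definition or by (ii). For $2\le r\le e+1$, case (iii) gives an integral over $\Mbar_{0,r+1}\times\Mbar_{0,e+4-r}$. Only the term $u=r-2$ contributes, and the value is $(-1)^r$. By \eqref{EQN:SYM}, the value is also $(-1)^r$ for $r=e+2,e+3$. These are the coefficients of $F_\Pi$.
\end{proof}

\begin{lemma}\label{LEM:FORGET}
Let $P\subseteq A$, and let $\mu:\Mbar_A\to\Mbar_P$ be the forgetful map. Then $\Phi_P(\mu_*\beta)$ is obtained from $\Phi_A(\beta)$ by setting $t_i=1$ for all $i\in A\setminus P$.
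\end{lemma}

\begin{proof}
We may assume that $A\setminus P=\{i\}$ and that $\beta=[Z]$ is the class of a stratum. If the leg $i$ is attached to a vertex of valence at least four, then $\mu_*[Z]=0$, and $\Phi_A[Z]$ is zero or divisible by $1-t_i$. Otherwise $Z$ maps isomorphically onto a stratum with the same vertices of valence at least four, and $i$ is deleted from its branch at each of them. In both cases Lemma \ref{LEM:STRATA} gives the result.
\end{proof}

\subsection{Functions on the cube}
We identify $R_P$ with the space of functions on $\{\pm1\}^P$ by
\begin{equation}\label{EQN:CUBE}
t^I\longleftrightarrow\prod_{i\in I}\frac{x_i-1}{2}\prod_{i\in P\setminus I}\frac{x_i+1}{2}.
\end{equation}
In each variable separately, $1-t_i$ corresponds to $1$ and $1+t_i$ corresponds to $x_i$. Thus $V_e$ corresponds to $W_{N-e}$. The polynomial $F_\Pi$ corresponds to
\begin{equation}\label{EQN:GPI}
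G_\Pi=\prod_{B\in\Pi}\Big(\prod_{i\in B}\frac{x_i+1}{2}-\prod_{i\in B}\frac{x_i-1}{2}\Big).
\end{equation}
This function vanishes unless $x$ takes a constant value $x_B$ on each block $B$, in which case it equals $\prod_Bx_B^{|B|-1}$.

\begin{lemma}\label{LEM:SPAN}
For $0\le k\le N$, the functions $G_\Pi$ with $n-k$ blocks span $W_k$. Consequently the image of $\Phi$ is $V_e$.
\end{lemma}

\begin{proof}
This is clear for $k=0$, and $W_{k+1}=\sum_ix_iW_k$. Multiplying $G_\Pi$ by $(x_i+x_j)/2$, where $i$ and $j$ lie in different blocks, merges these two blocks. So if the claim holds for $k$, then every $G_\Pi$ with $n-k-1$ blocks lies in $W_{k+1}$. Conversely, given $\Pi$ and $i$, choose $j,l$ so that $i,j,l$ lie in three different blocks. The identity
\[
x_i=\frac{x_i+x_j}{2}+\frac{x_i+x_l}{2}-\frac{x_j+x_l}{2}
\]
expresses $x_iG_\Pi$ in terms of partitions with one block fewer. The last assertion follows from Lemma \ref{LEM:STRATA}, since every partition with $e+3$ blocks comes from a stratum.
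\end{proof}

\section{The correspondences $\H_\phi$}\label{SEC:MAPS}

We recall standard facts from \cite{KOCH,HM,R1}. Let $\phi$ be a Thurston map of degree $d$, and let $P\subseteq A\subseteq\phi^{-1}(P)$. Consider triples
\[
(h_1\circ\phi\circ h_2^{-1},\ h_1|_P,\ h_2|_A),
\]
where $h_1,h_2:S^2\to\P^1$ are orientation-preserving homeomorphisms and the first entry is a rational function. Up to M\"obius transformations of the source and target, these triples form a smooth connected variety $\H^A$. The target marking defines a finite covering $\pi_1:\H^A\to\M_P$. Its fiber is identified with the set of twists of $\phi$, up to precomposition with homeomorphisms fixing $A$. The source marking defines a morphism $\pi_A:\H^A\to\M_A$. For $A=P$ we write $\pi_2$ for $\pi_A$, and $\H_\phi$ is the multivalued map $\pi_2\circ\pi_1^{-1}$.

From now on $A=\phi^{-1}(P)$. Let $\Gamma^A$ be the normalization of $\Mbar_P$ in $\H^A$. By the construction of Harris and Mumford \cite{HM}, $\Gamma^A$ carries a family of admissible covers $\Psi:\mathcal C\to\mathcal C'$ extending the family of rational functions. It has the following properties.
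\begin{enumerate}
\item[(H1)] $\mathcal C'$ and $\mathcal C$ are families of stable curves marked by $P$ and $A$. They define extensions $\pi_1:\Gamma^A\to\Mbar_P$ and $\pi_A:\Gamma^A\to\Mbar_A$, and $\pi_1$ is finite.
\item[(H2)] $\Psi$ is finite of degree $d$, and it is \'etale away from the nodes and marked points. At $i\in A$ it has the form $u=x^{d_i}$, where $d_i$ is the local degree of $\phi$ at $i$.
\item[(H3)] The nodes of $\mathcal C$ are the preimages of the nodes of $\mathcal C'$. Near a node, the families have equations $xy=\sigma$ and $uv=\sigma^\delta$, where $\sigma$ is a function on the base, and $\Psi$ is given by $u=x^\delta$, $v=y^\delta$.
\end{enumerate}

Let $\Gamma_\phi$ be the normalization of $\Mbar_P$ in $\H^P$. Forgetting $A\setminus P$ gives a covering $\H^A\to\H^P$, of degree $c$ say, which extends to a finite map $\Gamma^A\to\Gamma_\phi$. The morphism $\mu\circ\pi_A$ descends to the normal variety $\Gamma_\phi$ and extends $\pi_2$. So $\Gamma_\phi$ is a finite correspondence of $(\Mbar_P,\M_P)$, and $(\H_\phi)_*=(\Gamma_\phi)_*$. We have
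\begin{equation}\label{EQN:FULL}
c\,(\H_\phi)_*=\mu_*\,(\pi_A)_*\,\pi_1^*.
\end{equation}

Formula \eqref{EQN:TAU} also defines a map $\tau^A:R_P\to R_A$, if we sum over the fiber of $\H^A\to\M_P$ and record the points of $A$ on the chosen side of $\gamma$. Write $\tau^A(t^I)=\sum_{J\subseteq A}\tau^A(I,J)\,t^J$. Setting $t_i=1$ for $i\in A\setminus P$ turns $\tau^A$ into $c\,\tau_e^\phi$.

\section{Pulling back curves}\label{SEC:PROOF}

Theorem \ref{THM:MAIN} will be deduced from the following proposition.

\begin{proposition}\label{PROP:KEY}
For every $J\subseteq A$,
\[
(\pi_1)_*\pi_A^*\,\theta^J=\sum_{I\subseteq P}\tau^A(I,J)\,\theta^I\quad\text{in }H^{2e}(\Mbar_P).
\]
\end{proposition}

\noindent{\em Proof of Theorem \ref{THM:MAIN}, supposing Proposition \ref{PROP:KEY}:}
For $\beta\in H_{2e}(\Mbar_P)$, the projection formula gives
\[
\Phi_A\big((\pi_A)_*\pi_1^*\beta\big)=\sum_{I,J}\langle\beta,\theta^I\rangle\,\tau^A(I,J)\,t^J=\tau^A(\Phi(\beta)).
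\]
Set $t_i=1$ for $i\in A\setminus P$ and divide by $c$. By Lemma \ref{LEM:FORGET} and \eqref{EQN:FULL}, we obtain $\Phi\circ(\H_\phi)_*=\tau_e^\phi\circ\Phi$. The image of $\Phi$ is $V_e$ by Lemma \ref{LEM:SPAN}, so $V_e$ is invariant. By Lemma \ref{LEM:FUNCTORIAL}, the same relation holds for compositions. Finally, $-\langle\beta,\psi_i^e\rangle$ is the coefficient of $t_i$ in $\Phi(\beta)$. Hence Proposition \ref{PROP:QUOTIENT} applies with $\eta=\psi_i$.
\qed

\medskip

Call a subset of $P$ or of $A$ {\em essential} if it and its complement both have at least two elements. Replacing $\Omega$ by the complementary disc shows that $\tau^A(P\setminus I,A\setminus J)=\tau^A(I,J)$. By \eqref{EQN:SYM}, it is therefore enough to prove Proposition \ref{PROP:KEY} when $|J|\le1$ or $J$ is essential.

If $|I|\le1$, then every component of the preimage of $\Omega$ is a disc containing exactly $|I|$ points of $A$. If $I$ is essential, then each side of a preimage curve $\gamma$ contains a component of the preimage of $\Omega$ or of its complement, and hence at least two points of $A$. So $\tau^A(I,J)\neq0$ and $|J|\le1$ imply $|I|=|J|$, while $\tau^A(I,J)\ne0$ and $J$ essential imply that $I$ is essential. We treat the two cases in Lemmas \ref{LEM:SMALL} and \ref{LEM:ESSENTIAL}.

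\begin{lemma}\label{LEM:SMALL}
Proposition \ref{PROP:KEY} holds when $|J|\le1$.
\end{lemma}

\begin{proof}
Let $M=\deg(\pi_1:\Gamma^A\to\Mbar_P)$. By (H2) and (H3), $\Psi^*\omega_{\log}=\omega_{\log}$. Since $\Psi$ has degree $d$, this gives $\pi_A^*\kappa_e=d\,\pi_1^*\kappa_e$. Thus $(\pi_1)_*\pi_A^*\theta^\emptyset=Md\,\theta^\emptyset$. On the other hand, a trivial curve has $d$ preimages of degree one under each twist, so $\tau^A(\emptyset,\emptyset)=Md$.

For $i\in A$, (H2) gives $\pi_1^*\psi_{\phi(i)}=d_i\,\pi_A^*\psi_i$. Thus $(\pi_1)_*\pi_A^*\theta^{\{i\}}=Md_i^{-e}\,\theta^{\{\phi(i)\}}$. A small curve around $p\in P$ has a preimage around $i$ only if $p=\phi(i)$. In that case it has exactly one, of degree $d_i$, so $\tau^A(\{\phi(i)\},\{i\})=Md_i^{-e}$.
\end{proof}

\begin{lemma}\label{LEM:ESSENTIAL}
Proposition \ref{PROP:KEY} holds when $J$ is essential.
\end{lemma}

\begin{proof}
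Let $\Delta$ be an irreducible component of the divisor $\pi_A^{-1}(\D^J)$. Over each point of $\Delta$, the source curve has a unique node separating $J$ from $A\setminus J$. Its image is a node of the target curve. Let $I=I_\Delta\subset P$ be the set of marked points on the side of that node to which the branch on the $J$ side is mapped, and let $\delta=\delta_\Delta$ be the local degree. Both are constant along $\Delta$. Since $\pi_1$ is finite, it maps $\Delta$ onto $\D^I$.

In the notation of (H3), $\sigma$ is a local equation for $\pi_A^*\D^J$ and $\sigma^\delta$ is one for $\pi_1^*\D^I$. So
\[
\ord_\Delta(\pi_A^*\D^J)=\delta^{-1}\ord_\Delta(\pi_1^*\D^I).
\]
By (H3) again, on $\Delta$ we have $\pi_A^*\psi_\bullet=\delta^{-1}\pi_1^*\psi_\bullet$ and $\pi_A^*\psi_\star=\delta^{-1}\pi_1^*\psi_\star$. The polynomial in $\psi_\bullet,\psi_\star$ that defines $\theta^J$ is homogeneous of degree $e-1$. Therefore
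\begin{equation}\label{EQN:SUM}
(\pi_1)_*\pi_A^*\theta^J=\sum_\Delta\delta_\Delta^{-e}\,m_\Delta\,\theta^{I_\Delta},\qquad m_\Delta:=\ord_\Delta(\pi_1^*\D^{I_\Delta})\deg(\Delta\to\D^{I_\Delta}).
\end{equation}

It remains to interpret the coefficients. Fix an essential $I$, and let a smooth target curve approach a general point of $\D^I$. Take $\partial\Omega$ to be the vanishing cycle, with $I\subset\Omega$. For each component $\Delta$ of $\pi_1^{-1}(\D^I)$, the number of sheets of $\pi_1$ that approach $\Delta$ is $\ord_\Delta(\pi_1^*\D^I)\deg(\Delta\to\D^I)$. On any sheet, (H3) shows that the components $\gamma$ of the preimage of $\partial\Omega$ are the vanishing cycles of the nodes of the limiting source curve. The degree of $\gamma$ is the local degree at its node, and $\gamma$ separates $A$ as its node does. So a sheet has a component with $I(\gamma)=J$ exactly when it approaches one of the divisors $\Delta$ in \eqref{EQN:SUM} with $I_\Delta=I$. That component is then unique and has degree $\delta_\Delta$. Hence the coefficient of $\theta^I$ in \eqref{EQN:SUM} is $\tau^A(I,J)$.
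\end{proof}

This completes the proof of Proposition \ref{PROP:KEY}, and so of Theorem \ref{THM:MAIN}.

\begin{remark}\label{REM:ONE}
For $e=1$, Lemma \ref{LEM:ESSENTIAL} is the usual formula for the pullback of a boundary divisor, and the subspace $V_1$ can be dispensed with. Let $\tau^{\rm ess}$ be the submatrix of $\tau_1^\phi$ indexed by the essential sets. The injection $\beta\mapsto(\langle\beta,\D^I\rangle)_I$ intertwines $(\H_\phi)_*$ with the non-negative matrix $\tau^{\rm ess}$, and its image contains a positive vector. So $\Theta_1(\H_\phi)=\rad(\tau^{\rm ess})$.
\end{remark}

\section{Computing Dynamical Degrees}\label{SEC:DEGREES}

We now turn to the maps $f_\rho$. Throughout this section, $1\le k\le N-1$, $e=N-k$, and $P'=P\setminus\{a,b\}$.

\subsection{Pullback under the map $s$}
Choose a Thurston map $\phi$ of degree $d$ that fixes $P$ pointwise and has critical points $a$ and $b$. Its Hurwitz space is the open subset of $\M_P$ where the powers $z_i^d$ are distinct, with $\pi_2$ the inclusion and $\pi_1=s$. So $\H_\phi=s^{-1}$. A point in the fiber of $\pi_1$ is a choice of a $d$th root of each target point in $P'$, up to simultaneous rotation. There are $d^N$ such choices.

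\medskip
\noindent{\em Proof of Corollary \ref{COR:KR}:}
Let $I\subseteq P'$. We claim that
\begin{equation}\label{EQN:TAUS}
\begin{aligned}
\tau_e^\phi(t^I)&=d^{|P'\setminus I|}\prod_{i\in I}(t_i+d-1),\\
\tau_e^\phi(t_at^I)&=d^k\,t_at^I,\qquad\tau_e^\phi(t_bt^I)=d^k\,t_bt^I,\\
\tau_e^\phi(t_at_bt^I)&=d^{|I|}\,t_at_bt^I\prod_{i\in P'\setminus I}(1+(d-1)t_i).
\end{aligned}
\end{equation}
If $\Omega$ contains neither $a$ nor $b$, its preimage consists of $d$ discs of degree one, which are permuted by the rotations. So we may fix one of these discs and sum over all choices of roots. A point of $I$ has one root in the disc and $d-1$ outside it, and a point of $P'\setminus I$ has all $d$ roots outside. This gives the first line. The third line follows by passing to complements. If $\Omega$ contains exactly one of $a,b$, then for each of the $d^N$ twists its preimage is a single disc of degree $d$ containing the same points of $P$. Since $d^{N-e}=d^k$, this gives the second line.

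In the first and third lines, each variable $t_i$ with $i\in P'$ is acted on separately, by the linear maps
\[
E_0:\ 1\mapsto d,\ \ t\mapsto t+d-1\qquad\text{and}\qquad E_1:\ 1\mapsto1+(d-1)t,\ \ t\mapsto dt
\]
respectively. Both fix $1-t$, and they send $1+t$ to $d(1+t)\pm(d-1)(1-t)$. So \eqref{EQN:CUBE} turns \eqref{EQN:TAUS} into \eqref{EQN:T}. The automorphism $g_\rho$ relabels the marked points, so $g_\rho^*$ acts as $\rho^*$. It is the Hurwitz correspondence of a homeomorphism, and Theorem \ref{THM:MAIN} applies to the inverse of $f_{\rho_1}\circ\cdots\circ f_{\rho_\ell}$.
\qed

\subsection{Pullback of strata}
We next write $T$ with non-negative coefficients. All partitions below have $n-k$ blocks, so that $\sum_{B\in\Pi}(|B|-1)=k$. Call a block {\em free} if it contains neither $a$ nor $b$. Let $c(\Pi)$ be the number of points of $P'$ that are not in free blocks.

A {\em cut} of $\Pi$ is a choice, for each free block $B$, of a decomposition $B=B^-\sqcup B^0\sqcup B^+$ with $B^0\neq\emptyset$. It produces a new partition $\Pi'$, in which each $B^-$ has been moved to the block of $a$ and each $B^+$ to the block of $b$. The {\em weight} of the cut is $w=\prod_Bw(|B^-|,|B^+|)$, where
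\[
w(u,v):=\frac1d\sum_{j=1}^d(j-1)^u(d-j)^v\qquad(0^0=1).
\]
Note that $w(0,0)=1$ and $w(u,0)=w(0,u)\geq1/d$. The decompositions of a block $B$ with $B^+=\emptyset$ have total weight
\begin{equation}\label{EQN:WEIGHT}
\frac1d\sum_{j=1}^d\big(j^{|B|}-(j-1)^{|B|}\big)=d^{|B|-1},
\end{equation}
and so do those with $B^-=\emptyset$.

\begin{lemma}\label{LEM:CUTS}
We have $TG_\Pi=d^{c(\Pi)}\sum w\,G_{\Pi'}$, where the sum is over the cuts of $\Pi$.
\end{lemma}

\begin{proof}
We work with the polynomials $F_\Pi$. For a free block $B$ and $y,z\in\{0,1\}$, put
\[
K_B(y,z):=\sum w(|B^-|,|B^+|)\,(t^{B^-})^y(t^{B^+})^z(1-t^{B^0}),
\]
summed over the decompositions of $B$. Allowing $B^0=\emptyset$ does not change the sum, so
\[
K_B(y,z)=\frac1d\sum_{j=1}^d\Big[\prod_{i\in B}\big((j-1)t_i^y+1+(d-j)t_i^z\big)-\prod_{i\in B}\big((j-1)t_i^y+t_i+(d-j)t_i^z\big)\Big].
\]
If $y=z$, the summand does not depend on $j$, and $K_B=E_y^{\otimes B}(1-t^B)$. If $y\neq z$, the sum telescopes to $K_B=d^{|B|-1}(1-t^B)$.

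The coefficient of $t_a^yt_b^z$ in $F_\Pi$ has the form $Q\prod(1-t^B)$, where the product is over the free blocks and $Q$ is zero or a signed monomial in the other $c(\Pi)$ variables. The same coefficient in $\sum wF_{\Pi'}$ is $Q\prod K_B(y,z)$. If $y=z$, then $Q$ contains none of these variables (for $y=0$) or all of them (for $y=1$), so the maps $E_y$ multiply it by $d^{c(\Pi)}$. If $y\neq z$ and $Q\neq0$, then $a$ and $b$ lie in different blocks, so $d^{c(\Pi)}\prod d^{|B|-1}=d^k$. In both cases we recover \eqref{EQN:TAUS}.
\end{proof}

Every $G_\Pi$ equals $1$ at $\mathbf 1=(1,\dots,1)$. So the $G_\Pi$ generate a closed convex cone in $W_k$ that has nonempty interior and contains no line. This cone is preserved by $T$ and by $\rho^*$. The value at $\mathbf 1$ of a combination of the $G_\Pi$ is the sum of its coefficients.

\begin{proposition}\label{PROP:DIAG}
For $2\le k\le N-1$, there is no basis of $H^{k,k}(X^N;\C)$ consisting of classes of boundary strata in which $s^*$ is diagonal.
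\end{proposition}

\begin{proof}
Given such a basis, Lemma \ref{LEM:STRATA} would show that $W_k$ is spanned by eigenvectors of $T$ of the form $G_\Pi$. The eigenvalue of $G_\Pi$ is $(TG_\Pi)(\mathbf 1)$, which is at least $d^{k-1}>1$ by Lemma \ref{LEM:CUTS} and \eqref{EQN:WEIGHT}. But $T$ fixes the nonzero function $x_a^{k-1}(x_a+x_b)\in W_k$.
\end{proof}

\subsection{The first dynamical degree}

\begin{proposition}\label{PROP:FIRST}
Let $N\geq2$, and put $c_j:=1-|\rho^j\{a,b\}\cap\{a,b\}|$. If $\rho$ fixes $a$ or $b$, or if the cycles of $a$ and $b$ together contain at most four points, then $\lambda_1(f_\rho)=d$. Otherwise $\lambda_1(f_\rho)=d/y_0>d$, where $y_0$ is the least solution in $(0,1)$ of
\begin{equation}\label{EQN:RENEWAL}
\sum_{j\geq1}c_jy^j=\frac{d}{d-1}.
\end{equation}
\end{proposition}

\begin{proof}
On $W_1$ we have $TG=dG+(d-1)\ell(G)v$. Here $v=(x_a+x_b)/2$, and $\ell(x_i)$ is $1$ for $i\in P'$ and $-1$ for $i=a,b$. Since $\ell((\rho^*)^jv)=c_j$, the formula for the determinant of a rank one perturbation gives, for $|y|<1$,
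\[
\det\Big(1-\frac ydT\rho^*\Big)=\det(1-y\rho^*)\Big(1-\frac{d-1}{d}\sum_{j\geq1}c_jy^j\Big).
\]
As $T\rho^*$ preserves our cone, its spectral radius is an eigenvalue. It is at least $d$, by concavity of $\log\lambda_k$. So $\lambda_1=d/y_0$ if \eqref{EQN:RENEWAL} has a solution in $(0,1)$, and $\lambda_1=d$ if not.

The sequence $c_j$ is periodic. Its mean is $1-1/\alpha-1/\beta$ if $a$ and $b$ lie in different cycles of lengths $\alpha$ and $\beta$, and $1-4/\alpha$ if they lie in one cycle of length $\alpha$. Outside the listed cases the mean is positive, so the series tends to $+\infty$ as $y\to1$ and there is a solution. In the listed cases, either all $c_j\le0$, or the series is $y/(1+y)$ or $y^2/(1+y^2)$. There is then no solution.
\end{proof}

\subsection{The bounds}
Let $\Sigma_k$ be the space of symmetric homogeneous polynomials of degree $k$ in $p,q$. Define $\chi:W_k\to\Sigma_k$ by
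\[
\chi(G):=(p-q)^k\,G(\xi,\dots,\xi),\qquad\xi=\frac{p+q}{p-q}.
\]
Then $\chi\circ\rho^*=\chi$ and $\chi(G)(1,0)=G(\mathbf 1)$. With $h_u=(p^{u+1}-q^{u+1})/(p-q)$, formula \eqref{EQN:GPI} gives $\chi(G_\Pi)=\prod_Bh_{|B|-1}$. The same substitution identifies the domain of \eqref{EQN:L} with $\Sigma_k$, and $L$ becomes
\begin{equation}\label{EQN:LPQ}
(p-q)^2Lg=p^2g\big(dp,(d-1)p+q\big)+q^2g\big(p+(d-1)q,dq\big)-2d^kpq\,g(p,q).
\end{equation}
Interpolating \eqref{EQN:T} linearly in $x_a$ and $x_b$ shows that
\begin{equation}\label{EQN:FRESH}
\chi(TG)=L\chi(G)\quad\text{if $G$ does not involve $x_a$ or $x_b$.}
\end{equation}

The Schur polynomials $S_j=(pq)^jh_{k-2j}$, for $0\le j\le k/2$, form a basis of $\Sigma_k$. Write $g\succeq g'$ if $g-g'$ is a non-negative combination of Schur polynomials. By Pieri's rule, this order is compatible with products and $h_uh_v\succeq h_{u+v}$.

\begin{lemma}\label{LEM:POSITIVE}
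All entries of the matrix $(L_{ij})$ of $L$ in the Schur basis are positive.
\end{lemma}

\begin{proof}
Put $M=k+1$ and $J=M-j$, so that $(p-q)S_j=p^Jq^j-p^jq^J$. The coefficient of $S_i$ in $g\in\Sigma_k$ is the coefficient of $z^i$ in $(1-z)g(1,z)$. Let $Y_r$ be a binomial random variable with parameters $r$ and $1/d$. By \eqref{EQN:LPQ},
\[
d^{-M}(1-z)^3(LS_j)(1,z)=\E z^{Y_j}-\E z^{Y_J}+\E z^{M+2-Y_J}-\E z^{M+2-Y_j}-\tfrac2d\,(z^{j+1}-z^{J+1}).
\]
The coefficient of $z^i$ in $z^r/(1-z)^2$ is $(i+1-r)_+$. Since $i<J$, we get
\[
d^{-M}L_{ij}=\E(i+1-Y_j)_+-\E(i+1-Y_J)_++\E(Y_J-M+i-1)_+-\tfrac2d(i-j)_+.
\]
If $i\le j$, this is positive because $J>j$.

If $i>j$, the first term is $i+1-j/d$, and $\E(i+1-Y_J)_+=i+1-J/d+\E(Y_J-i-1)_+$. Put $P_l=\Pr(Y_M\geq l)$. Then
\[
d^{-M}L_{ij}=\frac{M-2i}{d}-\sum_{l=i+2}^{M-i+1}\Pr(Y_J\geq l)>\frac{M-2i}{d}-\sum_{l=i+1}^{M-i}P_l.
\]
Since $1/d\le1/2$, we have $\Pr(Y_M=l)\geq\Pr(Y_M=M-l)$ for $l\le M/2$. So the symmetric sequence $P_l+P_{M+1-l}$ is non-increasing toward its center. Hence the average of $P_l$ over $i+1\le l\le M-i$ is at most its average over $1\le l\le M$, which is $\E Y_M/M=1/d$. Thus $L_{ij}>0$.
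\end{proof}

\begin{lemma}\label{LEM:COMPARE}
We have $L\chi(G_\Pi)\succeq\chi(TG_\Pi)$, with equality only if $\{a\}$ and $\{b\}$ are blocks of $\Pi$.
\end{lemma}

\begin{proof}
Add two new points $a',b'$ to $P$ as singleton blocks of $\Pi$, and let $T'$ be the operator \eqref{EQN:T} defined by $a',b'$. By \eqref{EQN:FRESH}, $L\chi(G_\Pi)=\chi(T'G_\Pi)$. A cut for $T'$ consists of a cut for $T$ together with decompositions of the blocks containing $a$ and $b$. Fix a cut for $T$, and put $u=\sum|B^-|$ and $v=\sum|B^+|$. We compare its contributions to the two sides, omitting the common factor $w\prod h_{|B^0|-1}$.

Suppose that $a$ and $b$ lie in different blocks $B_a$ and $B_b$, of sizes $\alpha+1$ and $\beta+1$. The contribution to $\chi(TG_\Pi)$ is $d^{\alpha+\beta}h_{\alpha+u}h_{\beta+v}$. For $T'$, keep only the decompositions with $B_a^+=B_b^-=\emptyset$. They have total weight $d^{\alpha+\beta}$ by \eqref{EQN:WEIGHT}, and each contributes a product
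\[
h_{u+i}\,h_{\alpha-i}\,h_{v+j}\,h_{\beta-j}\succeq h_{\alpha+u}\,h_{\beta+v}.
\]
If $\alpha+\beta>0$, one of the discarded decompositions has positive weight.

Suppose that $a$ and $b$ lie in one block, of size $\alpha+1$. The contribution to $\chi(TG_\Pi)$ is $d^{\alpha-1}h_{\alpha+u+v}$. For $T'$, the decompositions of this block have total weight at least $d^\alpha$, and each contributes a product $h_{u+i}h_{v+j}h_{\alpha-i-j}\succeq h_{\alpha+u+v}$.
\end{proof}

\noindent{\em Proof of Theorem \ref{THM:BOUNDS}:}
A composition of $\ell$ maps $f_\rho$ has $\lambda_0=1$ and $\lambda_N=d^{N\ell}$. Concavity of $\log\lambda_k$ gives the lower bounds. It also shows that if equality holds for one $0<k<N$, then it holds for all $k$. So (1) follows from Proposition \ref{PROP:FIRST}.

Write $\Lambda=\Lambda_k(d)$. By Lemma \ref{LEM:POSITIVE} and Perron's theorem, there is a linear functional $\nu$ on $\Sigma_k$, positive on each $S_j$, with $\nu\circ L=\Lambda\nu$. The functional $\nu\chi$ is positive on each $G_\Pi$ and invariant under permutations. By Lemma \ref{LEM:COMPARE},
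\begin{equation}\label{EQN:LOSS}
\nu\chi(TG_\Pi)\le\Lambda\,\nu\chi(G_\Pi),
\end{equation}
with strict inequality unless $\{a\}$ and $\{b\}$ are blocks. A product of $j$ operators $T\rho^*$ therefore sends $G_\Pi$ to a non-negative combination of the $G_{\Pi'}$ with coefficients $O(\Lambda^j)$. This proves $\lambda_k(f)\le\Lambda^\ell$.

Now fix $\rho$. Let $T_i$ be the operator \eqref{EQN:T} defined by $a_i=\rho^i(a)$ and $b_i=\rho^i(b)$. Then
\[
(T\rho^*)^j=(\rho^*)^j\,T_j\cdots T_1.
\]
Let $o$ be the order of $\rho$, so that $T_{o+1}=T_1$. Take any $\Pi$. If $a_1$ or $b_1$ is not a singleton of $\Pi$, then \eqref{EQN:LOSS} is strict for $T_1$. Otherwise, since $k\geq1$, a cut of positive weight moves a point into the block of $a_1$. The trivial cuts for $T_2,\dots,T_o$ have positive weight and preserve the resulting partition, for which \eqref{EQN:LOSS} is strict for $T_{o+1}$. In either case,
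\[
\nu\chi\big((T\rho^*)^{o+1}G_\Pi\big)<\Lambda^{o+1}\,\nu\chi(G_\Pi).
\]
There are finitely many $\Pi$, so $\lambda_k(f_\rho)<\Lambda$.

It remains to prove (2). We may assume that $r=r(\rho)\geq2k+2$. Any $r$ consecutive pairs $\{a_i,b_i\}$ are pairwise disjoint. Let $\Pi_i$ be the partition whose only non-singleton block is $\{a_{i-k},\dots,a_i\}$. Put $M=r-2k-2$ and $\ell=M+k+1$, and apply $T_{i+1},\dots,T_{i+\ell}$ in turn to $G_{\Pi_i}$. A cut for $T_j$ can add only $a_j$ and $b_j$ to the set of points in non-singleton blocks. Since $\ell+k<r$, the two points defining each of these operators are singletons in every partition to which it is applied.

By \eqref{EQN:FRESH}, the sum of the coefficients after $M$ steps is $(L^Mh_k)(1,0)=(L^M)_{00}$. By Lemma \ref{LEM:POSITIVE}, this is at least $c_0\Lambda^M$, where $c_0>0$ depends only on $k$ and $d$. In the remaining $k+1$ steps, we follow a particular sequence of cuts starting from each partition that occurs. In the first step, move all but one point of each non-singleton block to the current point $a_j$. This has weight at least $d^{-k}$, and produces one block consisting of $a_j$ and $k$ old points. In each of the next $k$ steps, leave one old point behind and move the other $k$ points to the current $a_j$. Each such step has weight at least $1/d$. We arrive at $\Pi_{i+\ell}$.

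So $T_{i+\ell}\cdots T_{i+1}G_{\Pi_i}$ is a non-negative combination in which $G_{\Pi_{i+\ell}}$ has coefficient at least $c_0d^{-2k}\Lambda^M=c_1\Lambda^\ell$, where $c_1>0$ depends only on $k$ and $d$. Iterating and evaluating at $\mathbf 1$ gives $\lambda_k(f_\rho)\geq c_1^{1/\ell}\Lambda$. Since $\ell\geq r/2$, this proves (2).
\qed

\subsection{Irreducibility}

\begin{proposition}\label{PROP:IRRED}
No proper nonzero subspace of $W_k$ is invariant under all of the operators $T\rho^*$.
\end{proposition}

\begin{proof}
On functions supported where $x_a\ne x_b$, the operator $T$ is multiplication by $d^k$. On functions supported where $x_a=x_b=\epsilon$, it has eigenbasis $\prod_{i\in S}(x_i+\epsilon)$, $S\subseteq P'$, with eigenvalues $d^{|S|}$. So $T$ is invertible, and its fixed vectors in $W_k$ are the multiples of $v=x_a^{k-1}(x_a+x_b)$. Let $Y\neq0$ be an invariant subspace. Then $Y$ is invariant under $T$ and under all permutations. Write its elements as $F=\sum c_It^I$.

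We claim that $c_{\{a,b\}}$ does not vanish on $Y$. If it does, then $c_I$ vanishes on $Y$ whenever $|I|=2$. Suppose that this holds for $|I|=r$, where $2\le r\le n-3$, and take such an $I\subseteq P'$. By \eqref{EQN:TAUS}, the coefficient of $t^I$ in $T^jF$ is
\[
d^{j(n-2-r)}\sum_{I\subseteq J\subseteq P'}(1-d^{-j})^{|J|-r}c_J.
\]
It vanishes for all $j$, so $\sum_{i\in P'\setminus I}c_{I\cup\{i\}}=0$. By symmetry, the same holds with any two points of $P\setminus I$ in place of $a,b$. As $|P\setminus I|\geq3$, every $c_{I\cup\{i\}}$ is zero. By induction, $c_I=0$ for $2\le|I|\le n-2$.

Elements of $V_e$ vanish to order at least $4$ at $t=\mathbf 1$. Taking derivatives there gives $c_P+\sum_{i\notin S}c_{P\setminus\{i\}}=0$ for $|S|=2,3$. So $c_P$ and all $c_{P\setminus\{i\}}$ vanish, and \eqref{EQN:SYM} gives $F=0$. This contradiction proves the claim.

By \eqref{EQN:TAUS}, the functional $c_{\{a,b\}}$ is invariant under $T$. So $1$ is an eigenvalue of $T|_Y$, and $v\in Y$. If $k$ is odd, then $v=x_a+x_b$, so $W_1\subseteq Y$. If $k$ is even, then every $1+x_ix_j$ with $i\ne j$ lies in $Y$. For $i\in P'$, so does
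\[
(T-d^k)(1+x_ax_i)=\tfrac12(d-d^k)(1+x_ax_b+x_ax_i+x_bx_i),
\]
and hence $W_0\subseteq Y$. Finally, if $S\subseteq P'$ and $|S|=j\le k-2$ has the parity of $k$, then
\[
Tx^S\equiv\tfrac12(d^j-d^k)\,x_ax_b\,x^S\pmod{W_j}.
\]
So $W_j\subseteq Y$ implies $W_{j+2}\subseteq Y$, and we conclude that $Y=W_k$.
\end{proof}

\section{Dynamical Degree Data}\label{SEC:DATA}

In this section $d=2$. The two examples recover, by hand, polynomials that were found by computer in \cite[Section 7]{KR}. Table \ref{TABLE} lists the first few values of the upper bound in Theorem \ref{THM:BOUNDS}.

\begin{example}
Let $N=2$, and let $\rho$ be a $5$-cycle with $\rho(a)=b$. Then $(c_1,\dots,c_5)=(0,1,1,0,-1)$, and \eqref{EQN:RENEWAL} becomes $y^5+y^3+y^2=2$. So $\lambda_1(f_\rho)\approx2.26678$ is a root of $\lambda^5-2\lambda^3-4\lambda^2-16$.
\end{example}

\begin{example}
Let $N=3$ and $k=2$, and let $a$ and $b$ lie in different $3$-cycles of $\rho$. Put $y_i=x_{a_i}+x_{b_i}$ for $i=0,1,2$. For $i=1,2$, formula \eqref{EQN:T} gives
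\begin{align*}
Ty_0^2&=y_0^2,&Ty_i^2&=4y_i^2+2y_0y_i-y_0^2,\\
T(y_0y_i)&=2y_0y_i+y_0^2,&T(y_1y_2)&=4y_1y_2+2y_0y_1+2y_0y_2+y_0^2.
\end{align*}
The characteristic polynomial of $T\rho^*$ on the span of these six functions is
\[
\lambda^6-\lambda^5-4\lambda^4-64\lambda^3-16\lambda^2-64\lambda+256.
\]
This is the minimal polynomial of $\lambda_2(f_\rho)\approx4.79004$ given in \cite{KR}.
\end{example}

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|l|r|}
\hline
$k$ & characteristic polynomial of $L$ & $\Lambda_k(2)$\\
\hline
1 & $\lambda-3$ & $3$\\
2 & $\lambda^2-11\lambda+22$ & $8.372$\\
3 & $\lambda^2-29\lambda+150$ & $22.262$\\
4 & $\lambda^3-83\lambda^2+1630\lambda-8688$ & $57.131$\\
\hline
\end{tabular}
\end{center}
\vspace{0.05in}
\caption{\label{TABLE}The supremum of $\lambda_k(f_\rho)$ over all $N$ and $\rho$, rounded to three decimals.}
\end{table}

Ramadas \cite{R2} proved that $\Theta_1(\H_\phi)\le\Theta_0(\H_\phi)$, with strict inequality when $\phi$ has a periodic critical point. By Remark \ref{REM:ONE}, the remaining case is a question about a non-negative matrix, which we have not been able to settle.

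\begin{question}
Let $\phi$ be a Thurston map of degree at least two with hyperbolic orbifold. Is the spectral radius of the averaged Thurston matrix $\frac1m\tau^{\rm ess}$ always strictly less than $1$?
\end{question}

\end{document}
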